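# The Weyl–Titchmarsh formula for Wigner–von Neumann potentials: the sharp decay threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janas and Simonov proved asymptotics of orthonormal polynomials and a formula for the spectral density for Wigner–von Neumann potentials with amplitude $n^{-\alpha}$, $\alpha>1/3$. Lukic extended the spectral conclusions to amplitudes in any $\ell^p$. We go beyond the $\ell^p$ scale and find a necessary and sufficient condition on a regular monotone amplitude. For the amplitude $(\log n)^{-\beta}$ and every irrational frequency, both formulas hold almost everywhere if $\beta>1/2$, and the spectrum is purely singular if $\beta<1/2$. At $\beta=1/2$ the answer depends on the arithmetic of the frequency.

## 1. Introduction and results

Let $(\mathcal Ju)_n=u_{n-1}+b_nu_n+u_{n+1}$ on $\ell^2(\mathbb N)$, with $u_0=0$ and the real potential
$$b_n=2a_n\cos(2\omega n+\delta)+q_n,\qquad a_n\to0,\quad q\in\ell^1. \tag{1}$$
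The essential spectrum is $[-2,2]$. Let $\rho$ be the spectral measure of $e_1$, and let $\mathfrak m(z)=\int(x-z)^{-1}d\rho(x)$. Let $P_n,Q_n$ solve $u_{n-1}+b_nu_n+u_{n+1}=\lambda u_n$ for $n\ge2$, with $P_1=1$, $P_2=\lambda-b_1$, $Q_1=0$, $Q_2=1$.

Write $\lambda=2\cos k$ with $0<k<\pi$. We study the asymptotic formula
$$P_n(\lambda)=\frac{\operatorname{Im}\big(F(\lambda)e^{i\Theta_n(\lambda)}\big)}{\sin k}+o(1),\qquad F(\lambda)\ne0,\quad \Theta_n\in\mathbb R,\quad \Theta_{n+1}-\Theta_n\to k, \tag{2}$$
and the Weyl–Titchmarsh formula
$$\rho'(\lambda)=\frac{\sqrt{4-\lambda^2}}{2\pi|F(\lambda)|^2}. \tag{3}$$

### Previous results

- Janas and Simonov [JS] proved (2) and (3) for $a_n=cn^{-\alpha}$ with $\alpha\in(\frac13,\frac12)\cup(\frac12,1]$.
- Lukic [L1] treated finite sums of such potentials whose amplitudes have bounded variation and lie in some $\ell^p$, $p<\infty$. Off a finite subset of $(-2,2)$, he proved that $\rho$ is purely absolutely continuous with a continuous positive density of the form (3).
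- Extensions to infinitely many frequencies [L2] and to periodic backgrounds [LO] keep the $\ell^p$ hypothesis.
- For a periodic oscillation, the method of Golinskii and Nevai [GN] allows any monotone decay.

The introduction of [L2] describes the critical decay rate for almost periodic oscillations as elusive. To my knowledge, for irrational $\omega/\pi$ it was not known whether a monotone amplitude outside every $\ell^p$, such as $(\log n)^{-\beta}$, preserves or destroys the absolutely continuous spectrum.

### New results

Put $\langle x\rangle=\operatorname{dist}(x,\pi\mathbb Z)$ and $\Omega_m=\min_{1\le j\le m}\langle j\omega\rangle$.

**Theorem 1.** Let $\omega/\pi$ be irrational and let $0<a_n\downarrow0$ in (1). Put
$$S=\sum_{m\ge1}\min\big(a_{m!}^2,\ \Omega_m\big).$$

(a) Suppose $S<\infty$ and $a_n=O((\log n)^{-\sigma})$ for some $\sigma>0$. Then (2) and (3) hold for a.e. $\lambda\in(-2,2)$. In particular $\sigma_{ac}(\mathcal J)=[-2,2]$. If $\omega/\pi$ is not a Liouville number, the second hypothesis follows from the first.

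(b) Suppose $S=\infty$ and $a_n-a_{n+1}=O(n^{-\sigma})$ for some $\sigma>0$. Then $\sigma_{ac}(\mathcal J)=\emptyset$, so (3) fails almost everywhere.

The regularity hypothesis in (b) holds for every convex sequence. Let $M_j$ denote the denominators of the convergents of $\omega/\pi$.

**Corollary 2.** Let $\omega/\pi$ be irrational.

(i) If $\omega/\pi$ is badly approximable and $0<a_n\downarrow0$ is convex, then
$$\sigma_{ac}(\mathcal J)\neq\emptyset\iff\text{(2) and (3) hold a.e.}\iff\sum_{n\ge3}\frac{a_n^2}{n\log\log n}<\infty .$$

(ii) Let $a_n=c(\log(n+1))^{-\beta}$ with $c,\beta>0$.

- If $\beta>1/2$, then (2) and (3) hold a.e.
- If $\beta<1/2$, then $\sigma_{ac}(\mathcal J)=\emptyset$.
- If $\beta=1/2$ and $\sum 1/\log M_j=\infty$, then $\sigma_{ac}(\mathcal J)=\emptyset$. This covers almost every $\omega$.
- If $\beta=1/2$ and $\sum\log\log M_j/\log M_j<\infty$, then (2) and (3) hold a.e. An example is given by the partial quotients $2^j$.

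The positive part comes from a pointwise theorem, which allows several frequencies and needs no monotonicity. Fix $\omega_1,\dots,\omega_d\notin\pi\mathbb Z$ and real $\delta_l$. For $a\in\mathbb C^d$, with $\ell^1$ norm $|a|$, put
$$f_a(n)=\sum_{l=1}^d2a^{(l)}\cos(2\omega_ln+\delta_l).$$
Let $\Gamma\subset\mathbb R/\pi\mathbb Z$ be the group generated by the $\pm\omega_l$, with word length $|\gamma|$, and let
$$\Delta_N(k)=\min_{|\gamma|\le N}\langle k+\gamma\rangle .$$
For real $a$, let $\kappa(\lambda,a)$ be the rotation number for the non-decaying potential $f_a$. It is $\pi$ times the density of sign changes of a nonzero real solution. For $d=1$ put
$$\mu=-\frac{\cos k}{4\sin k\,\sin(k+\omega)\sin(k-\omega)}. \tag{4}$$

**Theorem 3.** Let $b_n=f_{a_n}(n)+q_n$, where $q\in\ell^1$ is real, $a_n\in\mathbb R^d$, $\sum|a_{n+1}-a_n|<\infty$, and $|a_n|\le A_n$ with $0<A_n\downarrow0$. Let $8\le N_1\le N_2\le\cdots$ be integers with $\sum A_n^{N_n/3}<\infty$. Put
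$$\mathcal G=\{2\cos k:\ \Delta_{N_n}(k)/A_n^2\to\infty\}.$$

(i) Formula (2) holds at every point of $\mathcal G$, formula (3) holds a.e. on $\mathcal G$, and $\rho_{\rm sing}(\mathcal G)=0$.

(ii) If $\langle\gamma\rangle\ge e^{-C|\gamma|}$ for some $C>0$ and all $\gamma\ne0$, one can take $\Theta_n=\sum_{j<n}\kappa(\lambda,a_j)$.

(iii) If $d=1$ and $2\omega\notin\pi\mathbb Z$, one can take $\Theta_n=nk+\sum_{j<n}\big(\mu a_j^2+O(|a_j|^3)\big)$.

(iv) If $A_n=C(\log(n+1))^{-\beta}$ with $\beta>d/2$, and $N_n=8+\lfloor\log n\rfloor$, then $(-2,2)\setminus\mathcal G$ has Hausdorff dimension at most $d/(2\beta)$.

For power decay one can take $N_n$ constant, and then $(-2,2)\setminus\mathcal G$ is finite. For $\alpha>1/3$, part (iii) gives the phase found in [JS].

Below the threshold one can also have localization.

**Theorem 4.** In (1), let $\omega/\pi$ be badly approximable, let $a_n=c(\log(n+1))^{-\beta}$ with $c>0$ and $0<\beta<1/2$, and let $q_n=0$ for $n\ge2$. Then for a.e. $q_1\in\mathbb R$ the operator $\mathcal J$ has pure point spectrum, with eigenvalues dense in $[-2,2]$.

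We do not claim that $d/2$ is sharp for $d\ge2$. We also do not exclude singular spectrum on the exceptional set of Theorem 3.

### Method and tools

As $a_n$ decreases, the local rotation number, roughly $k+\mu a_n^2$, crosses resonances $-m\omega$. At each crossing, $\lambda$ passes through a gap of width about $a_n^{|m|}$. The series $S$ decides whether infinitely many gaps are crossed slowly enough to matter.

Sweeping energies through gaps is the idea behind Last's examples [La]. Section 2 uses the separation of small divisors in the spirit of Siegel. Section 4 uses Aubry duality and a determinant bound reminiscent of [CEY]. Section 6 follows the barrier strategy of [KMP].

We use the following published results.

**(T1)** [FK, Theorem 1.2 and Lemma 2.1] Let $\omega/\pi$ be irrational and let $\psi>0$ be nonincreasing. Consider the set of $k$ such that $\langle k+m\omega\rangle<\psi(m)$ for infinitely many $m\ge1$. It is null if $\sum\min(\psi(m),\Omega_m)<\infty$, and it has full measure otherwise.

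**(T2)** (Cassels; see [Ga]) Let $I_m$ be arcs with $|I_m|\to0$. Let $U_m\subset I_m$ be measurable with $|U_m|\ge c|I_m|$, where $c>0$. Then $\limsup U_m$ and $\limsup I_m$ have the same measure.

**(T3)** [KP] The measure $\rho_{\rm sing}$ is carried by the set of $\lambda$ at which $P_n(\lambda)$ is a subordinate solution.

**(T4)** [SW] If $\int(x-\lambda)^{-2}d\rho(x)<\infty$ for a.e. $\lambda$, then $\mathcal J+t(e_1,\cdot)e_1$ has pure point spectrum for a.e. $t$.

Constants may depend on $k$ and on the potential.

## 2. An approximate solution of the Riccati equation

Fix $k$ with $\Delta_8(k)>0$, and put $\zeta=e^{ik}$. Choose $\eta\in(0,1]$ such that $\eta\le\Delta_7(k)$ and $2\eta\le\langle\gamma\rangle$ for $0<|\gamma|\le3$. Let
$$\mathcal R=\{\nu\in\Gamma:\langle k+\nu\rangle<\eta\}.$$
Every $\nu\in\mathcal R$ has $|\nu|\ge8$, and distinct $\nu,\nu'\in\mathcal R$ have $|\nu-\nu'|\ge4$.

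The following weight gains two units at each resonance. This gain is the source of the exponent $1/2$.

**Lemma 5.** There is $w:\Gamma\to[1,\infty)$ such that $w(\gamma)\ge|\gamma|/2$ for all $\gamma$, $w(\gamma)=1$ for $|\gamma|=1$, $w(\gamma)\ge3$ for $|\gamma|\ge3$, and
$$w(\gamma+\gamma')+2\cdot\mathbf 1_{\mathcal R}(\gamma+\gamma')\le w(\gamma)+w(\gamma'). \tag{5}$$

*Proof.* Let $w=\min(w_1,w_2,w_3)$, where $w_1(0)=2$, $w_1(\gamma)=|\gamma|$ for $\gamma\neq0$, and
$$w_2(\gamma)=4+\tfrac12|\gamma|,\qquad w_3(\gamma)=\min_{\nu\in\mathcal R}\big(2+\tfrac12|\nu|+|\gamma-\nu|\big).$$
Here $\min\emptyset=\infty$. Since $w_3(\gamma)\ge\max(6,2+|\gamma|/2)$, only (5) needs proof.

Put $s=\gamma+\gamma'$. The left side of (5) is always at most $4+|s|/2$. This proves (5) when one of the two minima on the right is attained by $w_2$, or when both are attained by $w_3$.

If both are attained by $w_1$, the right side is at least $\max(2,|s|)\ge w_1(s)$. For $s\in\mathcal R$ we also have $|s|\ge4+|s|/2$.

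In the remaining case the right side is, up to symmetry and for some $\nu\in\mathcal R$,
$$2+\tfrac12|\nu|+|\gamma-\nu|+w_1(\gamma')\ \ge\ 2+\tfrac12|\nu|+|s-\nu|\ \ge\ w_3(s).$$
This suffices if $s\notin\mathcal R$. If $s\in\mathcal R\setminus\{\nu\}$, the middle expression is at least $2+\frac12|s|+\frac12|s-\nu|\ge4+\frac12|s|$. If $s=\nu$, then $|\gamma-\nu|+w_1(\gamma')=|\gamma'|+w_1(\gamma')\ge2$, which gives the same bound. ∎

For $0<\varepsilon\le1$, let $W_\varepsilon$ be the space of sequences $h(n)=\sum_\gamma\hat h(\gamma)e^{2i\gamma n}$ with finite norm
$$\|h\|_\varepsilon=\sum_\gamma|\hat h(\gamma)|\,\varepsilon^{-w(\gamma)}.$$
By (5) this is a Banach algebra. The quantity $\varepsilon\|h\|_\varepsilon$ is nonincreasing in $\varepsilon$ and dominates $\sup|h|$.

Write $h^-(n)=h(n-1)$, and let $\Pi_N$ be the projection onto the modes $|\gamma|\le N$. The operator $Dh=\zeta h-\zeta^{-1}h^-$ multiplies $\hat h(\gamma)$ by
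$$d_\gamma=2ie^{-i\gamma}\sin(k+\gamma),\qquad |d_\gamma|\ge\langle k+\gamma\rangle.$$
For $r=\zeta(1+h)$, direct computation gives
$$r+\frac1{r^-}+f_a-\lambda=\frac{Dh+f_a+(f_a+\zeta h)h^-}{1+h^-}. \tag{6}$$

**Lemma 6.** Let $c_1=\eta^2/32$. Suppose $N\ge8$, $0<\varepsilon\le1$ and $\varepsilon^2\le\Delta_N(k)$. For $|a|\le c_1\varepsilon$ there is a trigonometric polynomial $h_a^N$, independent of $\varepsilon$, with the following properties.

(a) $\|h^N_a\|_\varepsilon\le1/8$, and $\|h^N_a-h^N_{a'}\|_\varepsilon\le5|a-a'|/(\eta\varepsilon)$ if also $|a'|\le c_1\varepsilon$.

(b) For $h=h_a^N$, the expression (6) has modulus at most $\varepsilon^{N/2}$.

(c) If $8\le N'\le N$ and $|a|\le c_1\varepsilon/2$, then $\|h_a^N-h_a^{N'}\|_\varepsilon\le2^{-N'}$.

*Proof.* For $|\gamma|\le N$ we have $|d_\gamma|\ge\varepsilon^2$ on $\mathcal R$ and $|d_\gamma|\ge\eta$ off $\mathcal R$. So (5) gives
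$$\|D^{-1}\Pi_N(gh)\|_\varepsilon\le\eta^{-1}\|g\|_\varepsilon\|h\|_\varepsilon .$$
Also $\|f_a\|_\varepsilon\le2|a|/\varepsilon\le\eta^2/16$ and $\|D^{-1}f_a\|_\varepsilon\le\eta^{-1}\|f_a\|_\varepsilon$. Hence
$$\Phi_a(h)=-D^{-1}\Pi_N\big[f_a+(f_a+\zeta h)h^-\big]$$
maps the ball $\|h\|_\varepsilon\le\eta/8$ into itself with Lipschitz constant at most $1/2$. Let $h_a^N=\lim_j\Phi_a^j(0)$ be its fixed point. On the ball, $\|\Phi_a(h)-\Phi_{a'}(h)\|_\varepsilon\le\frac94|a-a'|/(\eta\varepsilon)$. This proves (a).

At the fixed point, the numerator of (6) equals $(1-\Pi_N)[(f_a+\zeta h)h^-]$. Since $w(\gamma)\ge|\gamma|/2$, its modulus is at most $\frac3{128}\varepsilon^{N/2}$. The denominator has modulus at least $7/8$. This proves (b).

The map $a\mapsto h_a^N$ is holomorphic, being a uniform limit of polynomials. By induction, its homogeneous part of degree $j$ contains only modes $|\gamma|\le j$, and it is the same for all truncations $N\ge j$. Thus $t\mapsto h^N_{ta}-h^{N'}_{ta}$ vanishes to order at least $N'+1$ at $0$. Its norm is at most $1/4$ for $|t|\le2$. The Schwarz lemma gives (c). ∎

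## 3. Proof of Theorem 3

**Asymptotics.** Fix $\lambda\in\mathcal G$, so that $\Delta_8(k)>0$. Put $\varepsilon_n=2A_n/c_1$. For large $n$, Lemma 6 applies with $(N,\varepsilon)=(N_n,\varepsilon_n)$. Moreover $\sum\varepsilon_n^{N_n/2}<\infty$.

Let $H_n=h_{a_n}^{N_n}$. Comparing both $H_n$ and $H_{n+1}$ with $h^{N_n}_{a_{n+1}}$, we get
$$\varepsilon_n\|H_{n+1}-H_n\|_{\varepsilon_n}\le C|a_{n+1}-a_n|+2^{-N_n}\mathbf 1_{N_{n+1}>N_n}.$$
The right side is summable. Since $\varepsilon\|h\|_\varepsilon$ is monotone in $\varepsilon$, it follows that
$$\sum_n\|H_{n+1}-H_n\|_\varepsilon<\infty\quad\text{and}\quad\|H_n\|_\varepsilon\to0\qquad\text{for every fixed }\varepsilon\in(0,1]. \tag{7}$$

Put $r_n=\zeta(1+H_n(n))$ for large $n$, and $r_n=\zeta$ otherwise. Then $r_n\to\zeta$. By (7) and Lemma 6(b),
$$E_n:=r_n+1/r_{n-1}+b_n-\lambda\in\ell^1 .$$

For a nonzero real solution $u$, let $y_n=u_{n+1}-\bar r_nu_n$. For large $n$ we have $|y_n|\asymp|u_n|+|u_{n+1}|$, $\operatorname{Im}y_n=u_n\operatorname{Im}r_n$, and
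$$y_n=\frac{y_{n-1}}{\bar r_{n-1}}-\bar E_nu_n=\frac{y_{n-1}}{\bar r_{n-1}}\big(1+O(|E_n|)\big). \tag{8}$$
Taking imaginary parts in the definition of $E_n$ gives
$$|r_{n-1}|^{-2}=\frac{\operatorname{Im}r_n}{\operatorname{Im}r_{n-1}}\big(1+O(|E_n|)\big).$$
So $\prod|r_n|$ converges to a positive number. Put $\Theta_n=\sum_{j<n}\arg r_j$. Then (8) yields
$$y_ne^{-i\Theta_n}\to F_u\ne0 .$$
This proves (2) with $F=F_P$. It also shows that $u_n^2+u_{n+1}^2\asymp1$ for every nonzero real solution. Hence $\rho_{\rm sing}(\mathcal G)=0$ by (T3).

**The density.** Let $\mathfrak m_n$ be the Weyl function of the potential $b\mathbf 1_{[1,n]}$. Then $\mathfrak m_n\to\mathfrak m$ on $\mathbb C_+$. Matching with the free Weyl solution and using $P_nQ_{n+1}-P_{n+1}Q_n=1$ gives
$$\mathfrak m_n(\lambda+i0)=-\frac{Q_{n+1}-\bar\zeta Q_n}{P_{n+1}-\bar\zeta P_n},\qquad \operatorname{Im}\mathfrak m_n(\lambda+i0)=\frac{\sin k}{|P_{n+1}-\bar\zeta P_n|^2}.$$
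On the Borel set $\mathcal G$ these converge to $-F_Q/F_P$ and $\sin k/|F|^2$, respectively.

The functions $(\mathfrak m_n+i)^{-1}$ are bounded by $1$ and converge pointwise on $\mathbb C_+$. Poisson kernels span a dense subspace of $L^1(\mathbb R)$. So the boundary values converge weak-$*$ in $L^\infty$ to those of $(\mathfrak m+i)^{-1}$. By dominated convergence, the pointwise and weak-$*$ limits agree a.e. on $\mathcal G$. Thus $\pi\rho'=\sin k/|F|^2$ a.e. on $\mathcal G$, which is (3). Part (i) is proved.

Adding a convergent real sequence to $\Theta_n$ changes only $\arg F$. We use this in parts (ii) and (iii).

**Part (ii).** Let $\Lambda_n=\log(1+H_n)$, so that $\arg r_n=k+\operatorname{Im}\Lambda_n(n)$. Take $\varepsilon=e^{-2C}$. Since $W_\varepsilon$ is a Banach algebra, (7) holds for a tail of the sequence $\Lambda_n$. For $\gamma\ne0$ we have $\langle\gamma\rangle^{-1}\le\varepsilon^{-w(\gamma)}$. Summation by parts in each mode therefore shows that $\sum_n(\Lambda_n(n)-\hat\Lambda_n(0))$ converges.

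Now fix a large $n$. Apply (8) to the frozen potential $j\mapsto f_{a_n}(j)$, with $r(j)=\zeta(1+H_n(j))$. By Lemma 6(b), the increments of $\arg y_j$ are
$$k+\operatorname{Im}\Lambda_n(j-1)+O(\varepsilon_n^{N_n/2})\in(0,\pi).$$
Also $u_j$ has the sign of $\sin\arg y_j$. Counting sign changes and averaging over $j$, we obtain
$$\kappa(\lambda,a_n)=k+\operatorname{Im}\hat\Lambda_n(0)+O(\varepsilon_n^{N_n/2}).$$
The errors are summable, so (ii) follows.

**Part (iii).** Let $a=a_n\neq0$ and $h=H_n$. Lemma 6 with $\varepsilon=|a|/c_1$ gives $h=O(|a|)$ and $(1-\Pi_2)h=O(|a|^3)$ in $W_1$. The operator $D^{-1}\Pi_2$ is bounded on $W_1$. Applying $\Pi_2$ to the fixed point equation and substituting twice, we get, uniformly in $n$,
$$h=ah_1+a^2h_2+O(|a|^3),\qquad h_1=-D^{-1}f_1,\qquad h_2=-\zeta^{-1}D^{-1}\big[(h_1^-)^2\big].$$
Thus $\Lambda_n=a_nh_1+a_n^2(h_2-h_1^2/2)+O(|a_n|^3)$.

The nonzero modes of the first two terms give convergent series, by summation by parts. The mean of $h_1^2$ is the real number
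$$\frac{2}{d_\omega d_{-\omega}}=-\frac1{2\sin(k+\omega)\sin(k-\omega)}.$$
The imaginary part of $\hat h_2(0)$ is this number times $\cos k/(2\sin k)$, which is $\mu$. This proves (iii).

**Part (iv).** Suppose $2\cos k\notin\mathcal G$ and $k\notin\Gamma$ modulo $\pi$. Then for some integer $C'$ we have $\langle k+\gamma\rangle\le C'|\gamma|^{-2\beta}$ for infinitely many $\gamma$. Since $\sum_{\gamma\ne0}|\gamma|^{-2\beta s}<\infty$ for $s>d/(2\beta)$, the Hausdorff–Cantelli lemma gives the dimension bound. ∎

## 4. Resonances create barriers

In this section $\omega/\pi$ is irrational, $k\ne\pi/2$, and $k\notin\omega\mathbb Z+\pi\mathbb Z$. So $\mu$ in (4) is finite and nonzero. Put
$$x_n=2\omega n+\delta,\qquad T_n=\begin{pmatrix}\lambda-b_n&-1\\1&0\end{pmatrix}.$$

**Proposition 7.** There are $c_0,c,m_0>0$ with the following property. Suppose that $m\ge m_0$ is an integer and
$$0<\xi\le c_0\Omega_{20m},\qquad k+\mu\xi+m\omega\in\pi\mathbb Z .$$
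Then there is $a>0$ with $\xi/2\le a^2\le2\xi$ such that, whenever $|b_n-2a\cos x_n|\le a^{6m}$ for $n_0\le n<n_0+L$,
$$\|T_{n_0+L-1}\cdots T_{n_0}\|\ge c\exp(a^{2m}L/2).$$

*Proof.* Put $\theta=k+\mu\xi$. Let $a^2\in[\xi/2,2\xi]$, and let $t\in\mathbb C$ with $|t|\le\xi$. Both $\xi$ and $a$ tend to $0$ as $m\to\infty$. All estimates below are uniform in $\xi$, $a$ and $t$.

Let $B=\{-19m,\dots,20m\}$ and $B'=B\setminus\{0,m\}$. Let $X(t)$ be the tridiagonal matrix on $B$ with off-diagonal entries $a$ and diagonal entries
$$v_j(t)=2\cos(\theta+t+2j\omega)-\lambda=v_j^0+O(\xi),\qquad v_j^0=-4\sin(j\omega)\sin(k+j\omega).$$
The resonance condition gives the symmetry $v_{m-j}(t)=v_j(-t)$.

*Step 1: inversion on $B'$.* Since $|\sin j\omega|+|\sin(k+j\omega)|\ge\sin k$, we have
$$|v_j^0|\ge\sin k\cdot\min(\langle j\omega\rangle,\langle k+j\omega\rangle). \tag{9}$$
Also $k+j\omega\equiv(j-m)\omega-\mu\xi$ modulo $\pi$. So for small $c_0$,
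$$|v_j(t)|\ge\tfrac12\Omega_{20m}\sin k\qquad(j\in B').$$

Call a site $j$ *small* if $|v^0_j|<2\eta_0$. If $j$ and $j'$ are small, then by (9) the point $(j-j')\omega$ is within $4\eta_0/\sin k$ of $0$, $k$ or $-k$ modulo $\pi$. Fix $\eta_0>0$ so that distinct small sites are at least $5$ apart. For large $m$, the sites $0$ and $m$ are small, and $|v_j(t)|\ge\eta_0$ at every site that is not small. Decreasing $c_0$, we obtain
$$a|v_iv_j|^{-1/2}\le\tfrac14\qquad\text{if } i,j\in B' \text{ and } i\text{ is not small}. \tag{10}$$

Give the edge $\{j,j+1\}\subset B'$ the weight $a|v_jv_{j+1}|^{-1/2}$. Every weight is at most $1/4$. An edge with no small endpoint has weight at most $a/\eta_0$. At least two of any four consecutive edges are of this kind.

Expand the inverse $G$ of $X(t)|_{B'}$ in a Neumann series about its diagonal. A path from $i$ to $j$ contributes, in modulus, $|v_iv_j|^{-1/2}$ times the product of its edge weights. At most $2^l$ paths of length $l$ start at $i$. So the series converges, and
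$$|G_{ij}|\le2|v_iv_j|^{-1/2}(4a/\eta_0)^{2\lfloor|i-j|/4\rfloor}.$$

Let $i\in\{\pm1,m\pm1\}$. No site within distance $3$ of $i$ in its component of $B'$ is small. Together with (10), this gives for large $m$
$$G_{ii}=\frac1{v_i}+O(a),\qquad\sum_j|G_{ij}|\le C,\qquad|G_{ij}|\le a^{|i-j|/3}\ \text{ if }|i-j|\ge m-2. \tag{11}$$

*Step 2: a null vector with complex momentum.* The Schur complement of $X(t)$ on $\{0,m\}$ is
$$\begin{pmatrix}p(t)&g(t)\\g(t)&p(-t)\end{pmatrix},\qquad p=v_0-a^2(G_{1,1}+G_{-1,-1}),\qquad g=-a^2G_{1,m-1}.$$
Here we used the reflection $j\mapsto m-j$, which also shows that $g$ is even. Both $p$ and $g$ are holomorphic in $t$ and real for real $t$.

Cramer's rule and $\|X(t)\|\le5$ give
$$|g(t)|=\frac{a^m}{\big|\det X(t)|_{[1,m-1]}\big|}\ge5^{1-m}a^m .$$
On the other hand, $g(t)=o(\xi)$ by (11).

Since $1/v_1^0+1/v_{-1}^0=-2\mu\sin k$, (11) also gives
$$p(t)=2\sin k\,\big(\mu(a^2-\xi)-t\big)+o(\xi).$$
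By the intermediate value theorem we can fix $a$, with $a^2\in[\xi/2,2\xi]$, such that $p(0)=0$. Then $p(t)=-2t\sin k+o(\xi)$. The Schwarz lemma gives $|p(t)|\le3|t|$.

For $t=-is$ with $s$ real, $g(t)$ is real and $p(-t)=\overline{p(t)}$. So the determinant of the Schur complement is $|p(-is)|^2-|g(-is)|^2$. It is negative at $s=0$ and positive at $s=\xi$. It therefore vanishes at some $s\in(0,\xi)$. There $3s\ge5^{1-m}a^m$, so
$$a^{2m}\le s\le\xi .$$

At this point $|p|=|g|\ne0$. Hence $X(-is)$ has a null vector $\varphi$ with $|\varphi_0|=|\varphi_m|=1$. For $j\in B'$,
$$\varphi_j=-a(G_{j,1}+G_{j,-1})\varphi_0-a(G_{j,m-1}+G_{j,m+1})\varphi_m .$$
By (11) and the symmetry of $G$, we have $\sum_{j\in B'}|\varphi_j|=O(a)$, and $|\varphi_j|\le a^{6m}$ at both endpoints of $B$.

*Step 3: growth.* Put
$$\Psi_n=e^{in\theta}\sum_{j\in B}\varphi_je^{ijx_n}=\varphi_0e^{in\theta}+\varphi_me^{im\delta}e^{-in\theta}+O(a).$$
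Since $X(-is)\varphi=0$, only two endpoint terms survive in the following expression:
$$e^s\Psi_{n+1}+e^{-s}\Psi_{n-1}+(2a\cos x_n-\lambda)\Psi_n=O(a^{6m}).$$
So the vectors $V_n=(\Psi_n,e^{-s}\Psi_{n-1})^T$ satisfy $T_nV_n=e^sV_{n+1}+O(a^{6m})$ for $n_0\le n<n_0+L$.

We have $\|V_n\|\asymp1$, because $|\Psi_n-e^{-i\theta}\Psi_{n-1}|=2\sin\theta+O(a)$. Choose uniformly bounded matrices $Z_n\in SL(2,\mathbb C)$ with first column $V_n$. Since $\det T_n=1$,
$$Z_{n+1}^{-1}T_nZ_n=\begin{pmatrix}e^s+O(a^{6m})&O(1)\\O(a^{6m})&e^{-s}+O(a^{6m})\end{pmatrix}.$$
Suppose $|y_2|\le a^{3m}|y_1|$, and let $y'$ be the image of $y$ under this matrix. Since $a^{3m}=o(s)$,
$$|y_1'|\ge(e^s-Ca^{3m})|y_1|\ge e^{s/2}|y_1|,\qquad|y_2'|\le a^{3m}(1+Ca^{3m})|y_1|\le a^{3m}|y_1'| .$$
Iterating $L$ times proves the proposition. ∎

## 5. Proofs of Theorem 1 and Corollary 2

Put $\chi_m=\min(a_{m!}^2,\Omega_m)$. This sequence is nonincreasing, so $S<\infty$ implies $\chi_m=o(1/m)$. We also use the standard facts
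$$\frac{\pi}{2M_j}\le\Omega_m\le\frac\pi{M_j}\quad(M_{j-1}\le m<M_j),\qquad M_j\ge2M_{j-2}. \tag{12}$$

**Theorem 1(a).** For large $j$ we have $a_{j!}\le j^{-\sigma}$. Fix an integer $K\ge\max(8,6/\sigma)$. In Theorem 3 take $A_n=a_n$, and take $N_n=Kj$ for $j!\le n<(j+1)!$. The series $\sum A_n^{N_n/3}$ converges because $\sum_j(j+1)!\,j^{-2j}<\infty$.

Suppose $2\cos k\notin\mathcal G$ and $k\notin\omega\mathbb Z+\pi\mathbb Z$. Then for some integer $C\ge1$ we have $\Delta_{Kj}(k)<Ca_{j!}^2$ for infinitely many $j$. Hence, for one choice of sign,
$$\langle\pm k+m\omega\rangle<\psi(m):=Ca^2_{\lceil m/K\rceil!}\quad\text{for infinitely many }m\ge1.$$
But $\sum\min(\psi(m),\Omega_m)\le CKS<\infty$. By (T1), $\mathcal G$ has full measure, and Theorem 3(i) applies.

It remains to prove the last sentence of (a). By (12),
$$S<\infty\implies a^2_{(M_j-1)!}\le1/M_j\quad\text{for large }j. \tag{13}$$
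If $\omega/\pi$ is not Liouville, then $M_{j+1}\le M_j^{\tau}$ for some $\tau$ and all large $j$. So (13) gives $a_{m!}^2\le m^{-1/\tau}$ for large $m$. Therefore $a_n=O((\log n)^{-1/(4\tau)})$. ∎

**Theorem 1(b).** By the Kato–Rosenblum theorem we may assume $q=0$. We may also assume $\sigma\le1$. Fix an integer $K>24/\sigma$ and put $\psi(m)=\chi_{Km}$. Then $\psi(m)\le\Omega_{20m}$ and $\sum\psi(m)=\infty$.

By (T1), a.e. $k$ lies in infinitely many of the arcs $I_m=\{k:\langle k+m\omega\rangle<\psi(m)\}$. By the Borel–Cantelli lemma, this remains true after we discard all $m$ with $\psi(m)<m^{-2}$. For each rational $\tau$ with $0<|\tau|<1/2$, (T2) lets us replace $I_m$ by
$$U_m=\{k:\ k+\tau x\psi(m)+m\omega\in\pi\mathbb Z\text{ for some }x\in[1,2]\}.$$

Fix $k$ as in Section 4 that lies in infinitely many $U_m$ for every such $\tau$. Choose $\tau$ with $0<\tau/\mu\le\frac12\min(c_0,\frac12)$. Then Proposition 7 applies for infinitely many $m$, with $\xi=\tau x\psi(m)/\mu$. For large $m$ the resulting $a$ satisfies $m^{-2}\le a\le a_{(Km)!}$.

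Let $n_0$ be the last index with $a_{n_0}\ge a$. Then $n_0\ge(Km)!\ge m^{Km}$, so
$$a^m\ge n_0^{-2/K}. \tag{14}$$
Take $L=\lceil n_0^{\sigma/2}\rceil$. For $n_0\le n<n_0+L$ and large $m$,
$$2|a_n-a|\le Cn_0^{-\sigma/2}\le n_0^{-12/K}\le a^{6m}.$$
Also $a^{2m}L\ge n_0^{\sigma/3}$. Proposition 7 gives
$$\|T_{n_0+L-1}\cdots T_{n_0}\|\ge c\exp(n_0^{\sigma/3}/2). \tag{15}$$
The solutions $P$ and $Q$ have Wronskian $1$. So for a.e. $\lambda\in(-2,2)$, the sequence $|P_n|+|Q_n|$ is not polynomially bounded.

We finish with an argument of Last and Simon [LS]. Since $\int\sum n^{-2}P_n^2\,d\rho<\infty$, we have $P_n=O(n)$ for $\rho$-a.e. $\lambda$. Likewise $Q_n=O(n)$ for $\tilde\rho$-a.e. $\lambda$, where $\tilde\rho$ belongs to $\mathcal J$ with its first row and column removed. The identity $-1/\mathfrak m=\lambda-b_1+\tilde{\mathfrak m}$ shows that $\rho_{ac}$ and $\tilde\rho_{ac}$ are equivalent. So $|P_n|+|Q_n|=O(n)$ for $\rho_{ac}$-a.e. $\lambda$. Hence $\rho_{ac}=0$. ∎

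**Corollary 2(i).** Here $\Omega_m\asymp1/m$. If $S<\infty$, then $\chi_m=o(1/m)$ forces $\chi_m=a_{m!}^2$ for large $m$. So $S<\infty$ if and only if $\sum a_{m!}^2<\infty$. This is equivalent to the stated condition, since $a_n$ is monotone and
$$\sum_{m!\le n<(m+1)!}\frac1{n\log\log n}\asymp1 .$$
Convexity gives $a_n-a_{n+1}=O(1/n)$. Both parts of Theorem 1 therefore apply.

**Corollary 2(ii).** The side conditions of Theorem 1 hold, and $a_{m!}^2\asymp(m\log m)^{-2\beta}$. If $\beta>1/2$, then $S<\infty$. If $\beta<1/2$, then $S=\infty$ by (13).

Let $\beta=1/2$. For large $j$, (12) gives
$$\sum_{M_{j-2}\le m<M_j}\chi_m\ge\tfrac12M_j\chi_{M_j-1}\ge\frac{c'}{\log M_j},\qquad\sum_{M_{j-1}\le m<M_j}\chi_m\le C\,\frac{\log\log M_j}{\log M_j}.$$
For the upper bound, use $\chi_m\le\pi/M_j$ when $m\le M_j/\log M_j$, and $\chi_m\le C/(m\log m)$ otherwise. These bounds give the two critical cases. By the Khintchine–Lévy theorem, $\log M_j=O(j)$ for a.e. $\omega$. ∎

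## 6. Proof of Theorem 4

Take $q=0$. We verify the hypothesis of (T4).

**Barriers occur often.** Fix a rational $\tau$ with $0<|\tau|<1/2$, and let
$$U_m=\{k:\ k+\tau x/m+m\omega\in\pi\mathbb Z\text{ for some }x\in[1,2]\}.$$
Since $\omega/\pi$ is badly approximable, any $M$ consecutive multiples of $\omega$ are $C/M$-dense modulo $\pi$. Take integers $R_0\ge C+1$ and $R\ge4\pi R_0/|\tau|$. Partition $\mathbb R/\pi\mathbb Z$ into $R^j$ equal arcs, nested as $j$ varies.

Each arc of generation $j$ contains some $U_m$ with $R_0R^j\le m<2R_0R^j$. This $U_m$ contains an arc of generation $j+1$. So the set of $k$ missing every $U_m$ with $2^i\le m\le4^i$ has measure at most $\pi(1-1/R)^{c'i}$, for some $c'>0$ and all large $i$. By the Borel–Cantelli lemma, for a.e. $k$, every such $\tau$ and all large $i$, there is $m\in[2^i,4^i]$ with $k\in U_m$.

Choose $\tau$ with $\tau/\mu>0$ small. Since $\Omega_{20m}\asymp1/m$, Proposition 7 applies with $\xi=\tau x/(\mu m)$, and it gives $a^2\asymp1/m$. Let $n_i$ be the last index with $a_{n_i}\ge a$. Then $\log n_i\asymp m^{1/(2\beta)}$, so
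$$n_i\to\infty,\qquad\log n_{i+1}\le C(\log n_i)^2 .$$
Since $\beta<1/2$, (14) holds with $n_0=n_i$ and $K=25$. So (15) holds with $n_0=n_i$ and $\sigma=1$.

**The Weyl solution is square summable.** For a.e. $\lambda$ put $u=Q+\mathfrak m(\lambda+i0)P$. As a sequence, it satisfies $(\mathcal J-\lambda)u=e_1$. For $l\le n$,
$$P_lu_n=\big(e_l,(\mathcal J-\lambda-i0)^{-1}e_n\big).$$
This is the boundary value of the Cauchy transform of a measure of total variation at most $1$. By the weak-$L^1$ inequality, the set where its modulus exceeds $n^3$ has measure at most $Cn^{-3}$. By the Borel–Cantelli lemma, for a.e. $\lambda$,
$$|P_lu_n|\le C_\lambda n^3\qquad(1\le l\le n). \tag{16}$$
In particular $u_n=O(n^3)$.

The solutions $P$ and $u$ have Wronskian $1$. So for large $i$, (15) forces $|P_l|\ge\exp(n_i^{1/4})$ for some $l\le2n_i$. Given a large $n$, take the largest $i$ with $2n_i\le n$. Then $n<2n_{i+1}\le2\exp(C\log^2n_i)$, so $\exp(n_i^{1/4})\ge n^4$. Now (16) gives $u_n=O(1/n)$.

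Thus $u\in\ell^2$ and $e_1\in\operatorname{Ran}(\mathcal J-\lambda)$. This gives $\int(x-\lambda)^{-2}d\rho(x)<\infty$ for a.e. $\lambda\in(-2,2)$. Outside $[-2,2]$ the spectrum is discrete, so the same holds a.e. there. By (T4), the spectrum is pure point for a.e. $q_1$. The eigenvalues are dense in $[-2,2]$ because this interval is the essential spectrum. ∎
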